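\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\force}{\Vdash}
\newcommand{\fr}{{}^\frown}
\newcommand{\power}{\mathcal{P}}
\newcommand{\po}{\mathbb{P}}
\newcommand{\qo}{\mathbb{Q}}
\newcommand{\ro}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Uk}{\mathfrak{U}_\kappa}
\newcommand{\rk}{\leq_{\mathrm{RK}}}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ind}{ind}
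\DeclareMathOperator{\GCH}{GCH}

\title{Upper bounds in the Rudin-Keisler order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how directed the Rudin-Keisler order can be at a measurable cardinal $\kappa$. We prove that the largest possible degree, in which every $2^\kappa$ many $\kappa$-complete ultrafilters on $\kappa$ have a common upper bound, is equiconsistent with $o(\kappa)=\kappa^{++}$.
\end{abstract}

\section{Introduction}\label{sec-intro}

The subject of this paper is the directedness of the Rudin-Keisler order at a measurable cardinal $\kappa$. It has been known since the early 1970s that a strong form of compactness makes this order as directed as it can be. The consistency strength of that conclusion has remained open. We determine it, using a forcing construction for the upper bound and an analysis of the iterates of the core model for the lower bound.

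Let $\Uk$ be the set of nonprincipal $\kappa$-complete ultrafilters on $\kappa$. A function $f$ \emph{projects} an ultrafilter $W$ to an ultrafilter $U$ if $U=\{X\mid f^{-1}(X)\in W\}$, and $U\rk W$ means that there is such a function. We say that $\Uk$ is \emph{$\lambda$-directed} if each of its subsets of size less than $\lambda$ has a $\rk$-upper bound in $\Uk$. The order has no maximal element and every element has at most $2^\kappa$ predecessors, so the most one can ask for is $(2^\kappa)^+$-directedness.

Kat\v{e}tov showed that the analogous bound is attained for ultrafilters on $\omega$. Kunen (see \cite{Ketonen}) and Comfort and Negrepontis \cite{CN} proved that $\Uk$ is $(2^\kappa)^+$-directed whenever $\kappa$ is $\kappa$-compact, that is, whenever every $\kappa$-complete filter on $\kappa$ extends to a $\kappa$-complete ultrafilter. This hypothesis is stronger in consistency than a strong cardinal (Gitik \cite{Gitik-compact}, Hayut \cite{Hayut}). Gitik \cite{Gitik-86,Gitik-88} showed how to turn Mitchell increasing sequences of measures into Rudin-Keisler increasing ones by forcing.

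The closest earlier work is due to Hayut and Poveda. In \cite{HP1} they introduced the gluing property and showed that its countable version is equiconsistent with $o(\kappa)=\omega_1$. In \cite{HP2} they asked for the consistency strength of the $\lambda$-directedness of $\Uk$, for a regular uncountable $\lambda$, and whether directedness needs a hypothesis like $\kappa$-compactness. They showed that for regular $\lambda<\kappa$, $\lambda^+$-directedness is equiconsistent with $o(\kappa)=\lambda^+$. Their consistency results concern families of at most $\kappa$ ultrafilters, so they do not reach the conclusion of the theorem of Kunen, Comfort and Negrepontis.\\

Our construction follows the idea by which Ben-Neria \cite{BN} realized well-founded orders as the Mitchell order. He starts from iterated ultrapowers that are not closed under $\kappa$-sequences and restores their closure by an iteration of Prikry type forcings. He then uses generic collapsing functions to represent all their generators by functions on $\kappa$, so that an extender becomes a single ultrafilter.

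The same two steps are what the directedness problem calls for. Given $\la U_\alpha\mid\alpha<\kappa^+\ra$ in $\Uk$, the iterated ultrapower that applies their images one after the other contains a seed for each $U_\alpha$. It is not closed under $\omega$-sequences, and it has $\kappa^+$ generators. We supply the missing short sequences by Prikry type forcing. We then write the $\kappa^+$ generators into a Cohen function from $\kappa^+$ to $\kappa$, whose values are represented by functions on $\kappa$. Unlike in \cite{BN} and \cite{HP2}, no classification of the ultrafilters of the extension is needed, because under $o(\kappa)=\kappa^{++}$ each of them has a name inside some normal ultrapower of the ground model.\\

Our main result is the following.

\begin{theorem}\label{thm-main}
The following are equiconsistent over ZFC.
\begin{enumerate}
\item There is a cardinal $\kappa$ with $o(\kappa)=\kappa^{++}$.
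\item There is a measurable cardinal $\kappa$ such that $\Uk$ is $(2^\kappa)^+$-directed.
\item There is a measurable cardinal $\kappa$ such that $\Uk$ is $\kappa^{++}$-directed.
\end{enumerate}
\end{theorem}

\noindent Clearly (2) implies (3). The two remaining directions come from the next two theorems.

\begin{theorem}\label{thm-upper}
Suppose that $\GCH$ holds and that every element of $H(\kappa^{++})$ belongs to $\Ult(V,U)$ for some normal measure $U$ on $\kappa$. Then there is a $\kappa$-c.c.\ poset of size $\kappa$ which forces that $\kappa$ is measurable, $2^\kappa=\kappa^+$, and $\Uk$ is $\kappa^{++}$-directed.
\end{theorem}

\begin{theorem}\label{thm-lower}
Suppose that no inner model has a cardinal $\mu$ with $o(\mu)=\mu^{++}$, and let $K$ be the core model. If $\kappa$ is measurable, $\lambda$ is an infinite cardinal, and $\Uk$ is $\lambda^+$-directed, then $o^K(\kappa)\geq\lambda^+$.
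\end{theorem}

\noindent For $\lambda<\kappa$, Theorem \ref{thm-lower} agrees with the lower bounds of \cite{HP1,HP2}. The cases $\lambda=\kappa$ and $\lambda=\kappa^+$ are new. The case $\lambda=\kappa$ is incompatible with one clause of the main theorem of \cite{HP2}, which pairs $\kappa^+$-directedness with $o(\kappa)=\kappa$. Remark \ref{rem-kappa} explains why that assumption is too weak. None of our proofs relies on \cite{HP1} or \cite{HP2}.\\

In Section \ref{sec-first} we define the forcing and find coherent upper bounds for families of fewer than $\kappa$ ultrafilters. In Section \ref{sec-main} we pass to families of size $\kappa^+$ and then prove the lower bound. Section \ref{sec-open} lists some questions that we leave open.

As in \cite{BN}, $p\geq q$ means that $p$ is the stronger condition. An order is $\nu$-closed if its increasing sequences of length less than $\nu$ have upper bounds. For $W\in\Uk$, $j_W:V\to M_W$ is the ultrapower embedding.

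\section{A First Use of Prikry Type Forcing}\label{sec-first}

Throughout this section the ground model $V$ satisfies the assumptions of Theorem \ref{thm-upper}:
\begin{enumerate}
\item $\GCH$.
\item Every $x\in H(\kappa^{++})$ belongs to $\Ult(V,U)$ for some normal measure $U$ on $\kappa$.
\end{enumerate}
The second property is studied in \cite{HH}. The following lemma is known, and we include its short proof.

\begin{lemma}\label{lem-ground}
If $o(\kappa)=\kappa^{++}$, then these assumptions hold in an inner model.
\end{lemma}

\begin{proof}
By Mitchell \cite{Mitchell-74,Mitchell-83} there is an inner model $L[\U]$ of $\GCH$ in which $\U$ is a coherent sequence, $o^{\U}(\kappa)=\kappa^{++}$, and $\U$ has no measures above $\kappa$. Work there, and let $x\subset\kappa^+$. Take $\chi$ large and $N\prec(L_\chi[\U],\in,\U)$ of size $\kappa^+$ with $H(\kappa^+)\cup\{\kappa^+,x\}\subset N$. Then $\beta=N\cap\kappa^{++}$ is an ordinal, and the transitive collapse of $N$ is a level of $L[\U\uhr(\kappa,\beta)]$ containing $x$. By coherence, $\U\uhr(\kappa,\beta)$ belongs to the ultrapower by $\U(\kappa,\beta)$, hence so does $x$.
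\end{proof}

\subsection{The Poset $\po$}

A \emph{Prikry type forcing} is a poset $(\qo,\leq)$ with a weakest condition, together with a suborder $\leq^*$ of direct extensions, such that every condition has a direct extension deciding any given statement. Equivalently, for every antichain $A$, every condition has a direct extension deciding whether the generic filter meets $A$. We call $\qo$ \emph{$\nu$-admissible} if its domain is a subset of $\nu^+$ and $\leq^*$ is $\nu$-closed.

\begin{definition}[$\po$]
Let $\po=\la\po_\nu,\dot\qo_\nu\mid\nu<\kappa\ra$ be the following Easton support iteration of Prikry type forcings, in the sense of Gitik \cite{Gitik-86}, \cite[Section 6.3]{Gitik-HB}. Stage $\nu$ is trivial unless $\nu$ is Mahlo. If $\nu$ is Mahlo, then $\qo_\nu$ is the lottery sum of all the $\nu$-admissible forcings of $V^{\po_\nu}$. That is, it consists of disjoint copies of these forcings, each with its own two orders, and a new weakest condition of which every condition is a direct extension.
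\end{definition}

Each $\qo_\nu$ is of Prikry type, its direct extension order is $\nu$-closed, and its size is below the next Mahlo cardinal. Lottery sums are due to Hamkins \cite{Hamkins}, and an iteration anticipating arbitrary Prikry type forcings goes back to Gitik and Shelah \cite{GS}. We use two standard facts about Gitik iterations.
\begin{enumerate}
\item[(P1)] $\po\subset V_\kappa$ and $\po$ is $\kappa$-c.c.
\item[(P2)] For every Mahlo $\nu<\kappa$, $\po$ factors as $\po_\nu*\dot\qo_\nu*\dot\ro$, where $\dot\ro$ is forced to be of Prikry type and its direct extension order is forced to be $\nu'$-closed, $\nu'$ being the next Mahlo cardinal of $V$.
\end{enumerate}
Fix a generic filter $G\subset\po$. By (P1), in $V[G]$ the cardinals $\kappa$ and $\kappa^+$ are still regular and $2^\kappa=\kappa^+$.

\subsection{Representing Generic Ordinals}

The next lemma is the only property of $V[G]$ that we need, apart from $2^\kappa=\kappa^+$. Its functions $f_\alpha$ play the role of the functions $\psi_\delta$ of \cite{BN}, which read the values of a collapsing function.

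\begin{lemma}\label{lem-represent}
In $V[G]$, let $\qo$ be a Prikry type forcing of size at most $\kappa^+$ whose direct extension order is $\kappa$-closed. Let $\la\dot x_\alpha\mid\alpha<\kappa^+\ra$ be $\qo$-names for ordinals below $\kappa$. Then there are functions $f_\alpha:\kappa\to\kappa$, $\alpha<\kappa^+$, and a $\qo$-name $\dot W$, all in $V[G]$, such that $\qo$ forces the following.
\begin{enumerate}
\item[(a)] $\dot W$ is an ultrafilter on the algebra $\power(\kappa)\cap V[G]$ and contains no bounded set.
\item[(b)] If $\la X_i\mid i<\mu\ra\in V[G]$ is a sequence of members of $\dot W$ and $\mu<\kappa$, then $\bigcap_{i<\mu}X_i\in\dot W$.
\item[(c)] $f_\alpha^{-1}(\{\dot x_\alpha\})\in\dot W$ for every $\alpha<\kappa^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\qo$ is $\kappa$-admissible and that each $\dot x_\alpha$ is given by an antichain with assigned values. Then $y=(\qo,\leq,\leq^*,\la\dot x_\alpha\mid\alpha<\kappa^+\ra)$ has a $\po$-name $\dot y\in H(\kappa^{++})^V$. Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$ with $\dot y\in M$. By (P1), $M[G]$ is closed under $\kappa$-sequences in $V[G]$, and $j(p)=p$ for all $p\in\po$. In $M$ we have $j(\po)=\po*\dot\qo_\kappa*\dot\ro$. The forcing $\qo$ belongs to $M[G]$ and is $\kappa$-admissible there, so it is one of the summands of $\qo_\kappa$. We work in this summand.

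Let $\la\dot X_\xi\mid\xi<\kappa^+\ra\in V$ list the nice $\po$-names for subsets of $\kappa$. In $V[G]$, choose by recursion $\qo$-names $\dot r_\xi\in M[G]$, $\xi<\kappa^+$, for conditions of $\ro$, so that $\qo$ forces over $M[G]$ that
\begin{itemize}
\item $\dot r_\xi\geq^*\dot r_\eta$ for all $\eta<\xi$, and
\item $\dot r_\xi$ decides the statement $\kappa\in j(\dot X_\xi)$.
\end{itemize}
This is possible by (P2) in $M$, since every proper initial segment of the sequence belongs to $M[G]$.

Let $g\subset\qo$ be generic over $V[G]$ and let $r_\xi=(\dot r_\xi)_g$. Say that a statement of the forcing language of $j(\po)$ \emph{holds eventually} if some $r_\xi$ forces it over $M[G*g]$. These statements form a consistent theory, which includes everything forced by a condition of $G*g$. For $X\subset\kappa$ in $V[G]$, put $X\in W$ if $\kappa\in j(\dot X)$ holds eventually, where $\dot X\in V$ is a name for $X$. If $\dot X$ and $\dot X'$ are two such names, then some $p\in G$ forces $\dot X=\dot X'$, and so $p=j(p)$ forces $j(\dot X)=j(\dot X')$. Hence the choice of name does not matter. The same reasoning applies to inclusions, complements, intersections and boundedness, and gives (a). Let $\dot W\in V[G]$ be a name for $W$.

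For (b), take a name in $V$ for the sequence. In $V$, choose $\xi(i)<\kappa^+$ so that $\dot X_{\xi(i)}$ names its $i$-th term. The condition $r_{\xi(i)}$ decides $\kappa\in j(\dot X_{\xi(i)})$, and does so positively since $X_i\in W$. The ordinal $\xi^*=\sup_{i<\mu}\xi(i)$ is below $\kappa^+$. As $j(\mu)=\mu$, the condition $r_{\xi^*}$ forces that $\kappa$ belongs to the image of the intersection.

For (c), let $\tau_\alpha\in M$ be a $\po*\dot\qo_\kappa$-name for the following ordinal below $\kappa$: the value of the $\alpha$-th name listed in $\dot y$, if the lottery selects the forcing listed in $\dot y$ and this value is an ordinal below $\kappa$, and $0$ otherwise. Write $\tau_\alpha=j(F_\alpha)(\kappa)$, where $F_\alpha\in V$ and $F_\alpha(\nu)$ is a $\po_{\nu+1}$-name for an ordinal below $\kappa$. Let $\dot f_\alpha$ be the $\po$-name for the function sending $\nu$ to the value of $F_\alpha(\nu)$, and let $f_\alpha=(\dot f_\alpha)_G$. These functions do not depend on $g$, and $j(\po)$ forces $j(\dot f_\alpha)(\kappa)=\tau_\alpha$. If $\beta=(\dot x_\alpha)_g$, then a condition of $G*g$ forces $j(\dot f_\alpha)(\kappa)=\beta=j(\beta)$. Therefore $f_\alpha^{-1}(\{\beta\})\in W$.
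\end{proof}

\noindent Applying the lemma to the trivial forcing gives the following.

\begin{corollary}\label{cor-measurable}
$\kappa$ is measurable in $V[G]$.
\end{corollary}

\subsection{Fubini Systems}

We now work in $V[G]$. An upper bound for a short sequence of ultrafilters will be a transfinite version of their product. To continue the construction past a limit stage we need the conditional measures of this product as well.

\begin{definition}[$W_{s,\beta}$]
Let $0<\delta<\kappa$ and let $\vec U=\la U_\alpha\mid\alpha<\delta\ra$ be a sequence in $\Uk$. A \emph{Fubini system} for $\vec U$ is a family $\la W_{s,\beta}\mid\beta\leq\delta,\ s\in{}^{<\beta}\kappa\ra$, where $W_{s,\beta}$ is a $\kappa$-complete ultrafilter on ${}^\beta\kappa$, such that:
\begin{enumerate}
\item[(F1)] $\{t\in{}^\beta\kappa\mid s\subset t\}\in W_{s,\beta}$.
\item[(F2)] If $\len(s)=\alpha$, then $X\in W_{s,\alpha+1}$ if and only if $\{\xi\mid s\fr\la\xi\ra\in X\}\in U_\alpha$.
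\item[(F3)] If $\len(s)<\beta<\gamma\leq\delta$, then
\[X\in W_{s,\gamma}\iff\{t\in{}^\beta\kappa\mid X\in W_{t,\gamma}\}\in W_{s,\beta}.\]
\end{enumerate}
\end{definition}

By (F1) and (F3), the map $t\mapsto t\uhr\beta$ projects $W_{s,\gamma}$ to $W_{s,\beta}$. Together with (F2) and (F3), this shows that $t\mapsto t(\alpha)$ projects $W_{\emptyset,\gamma}$ to $U_\alpha$ for every $\alpha<\gamma$.

\begin{proposition}\label{prop-extend}
Let $\vec U$ have length $\delta$, $0<\delta<\kappa$. Every family $\la W_{s,\beta}\mid\beta<\delta,\ s\in{}^{<\beta}\kappa\ra$ which satisfies (F1)--(F3) below $\delta$ extends to a Fubini system for $\vec U$.
\end{proposition}

\begin{proof}
Suppose first that $\delta=\epsilon+1$. Define $W_{s,\delta}$ by (F2) if $\len(s)=\epsilon$, and by (F3) with $\beta=\epsilon$ if $\len(s)<\epsilon$. Then (F1) is clear. The instance of (F3) for $\beta<\epsilon$ and $X\subset{}^\delta\kappa$ follows from the given instance for $\beta$, $\epsilon$ and the set $\{u\in{}^\epsilon\kappa\mid X\in W_{u,\delta}\}$.

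Suppose now that $\delta$ is a limit ordinal. We use a variant of Gitik's forcing for changing cofinalities \cite{Gitik-86}; a forcing of the same kind is used in \cite{HP2}. Let $S={}^{<\delta}\kappa$. A condition of $\qo$ is a pair $(s,T)$ such that
\begin{itemize}
\item $s\in T\subset S$ and every member of $T$ extends $s$, and
\item $T\cap{}^\beta\kappa\in W_{t,\beta}$ whenever $t\in T$ and $\len(t)<\beta<\delta$.
\end{itemize}
We call $s$ the stem. Set $(s',T')\geq(s,T)$ if $T'\subset T$, and $(s',T')\geq^*(s,T)$ if also $s'=s$. The weakest condition is $(\emptyset,S)$, and $|\qo|\leq2^\kappa=\kappa^+$.

Fewer than $\kappa$ conditions with the same stem have a common direct extension, obtained by intersecting their second coordinates. For every $t\in T$, the pair $(t,\{u\in T\mid t\subset u\})$ is an extension of $(s,T)$. So stems can be made arbitrarily long below $\delta$, and the union of the stems in a generic filter is a function $\dot x:\delta\to\kappa$.

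\begin{claim}\label{claim-prune}
Suppose that $s\in S$, $Y\subset S$, and $Y\cap{}^\beta\kappa\in W_{s,\beta}$ whenever $\len(s)<\beta<\delta$. Then there is a condition $(s,T)$ with $T\subset Y\cup\{s\}$.
\end{claim}

Call $t\in S$ good if $Y\cap{}^\gamma\kappa\in W_{t,\gamma}$ whenever $\len(t)<\gamma<\delta$. Thus $s$ is good. Let $t$ be good and $\len(t)<\beta<\delta$. By (F3), applied to fewer than $\kappa$ values of $\gamma$, $W_{t,\beta}$-almost every $u$ is good. Almost every $u$ also lies in $Y$ and extends $t$. So we can let $T$ consist of $s$ and the good members of $Y$ that extend $s$. This proves the claim.\\

Say that $t\in S$ \emph{favors} a statement $\sigma$ if some condition with stem $t$ forces $\sigma$.

\begin{claim}\label{claim-diagonal}
If $\len(s)<\beta<\delta$ and $W_{s,\beta}$-almost every $t$ favors $\sigma$, then $s$ favors $\sigma$.
\end{claim}

Let $B$ be the set of $t\in{}^\beta\kappa$ that favor $\sigma$, and for $t\in B$ let $(t,T^t)$ force $\sigma$. The set $Y={}^{<\beta}\kappa\cup\bigcup_{t\in B}T^t$ satisfies the hypothesis of Claim \ref{claim-prune}. This is trivial at the levels below $\beta$, holds at level $\beta$ since $B\subset Y$, and holds above $\beta$ by (F3). Let $(s,T)$ be the resulting condition. The conditions $(u,T')$ with $\len(u)\geq\beta$ are dense above it. For such a condition, every $v\in T'$ belongs to some $T^t$, and necessarily $t=v\uhr\beta=u\uhr\beta$. Hence $T'\subset T^{u\uhr\beta}$ and $(u,T')$ forces $\sigma$. Therefore $(s,T)$ forces $\sigma$.

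\begin{claim}\label{claim-prikry}
Every $s\in S$ favors exactly one of $\sigma$ and $\neg\sigma$.
\end{claim}

It cannot favor both, as conditions with the same stem are compatible. Suppose it favors neither. By Claim \ref{claim-diagonal}, for every $\beta$ with $\len(s)<\beta<\delta$, $W_{s,\beta}$-almost every $t$ favors neither. By Claim \ref{claim-prune} there is a condition $(s,T)$ such that no member of $T$ favors $\sigma$ or $\neg\sigma$. But some extension of $(s,T)$ decides $\sigma$, and its stem is in $T$. This proves the claim.\\

It follows that $\qo$ is of Prikry type with a $\kappa$-closed direct extension order. Apply Lemma \ref{lem-represent} to $\qo$, with $\dot x_\alpha=\dot x(\alpha)$ for $\alpha<\delta$ and $\dot x_\alpha=0$ otherwise. Let $f:\kappa\to{}^\delta\kappa$ be given by $f(\nu)=\la f_\alpha(\nu)\mid\alpha<\delta\ra$, and define
\[W_{s,\delta}=\{X\subset{}^\delta\kappa\mid s\text{ favors the statement }f^{-1}(X)\in\dot W\}.\]
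By (a) and Claim \ref{claim-prikry} this is an ultrafilter. It is $\kappa$-complete by (b), since fewer than $\kappa$ conditions with stem $s$ have a common extension with stem $s$. By (c), a condition with stem $s$ forces $f_\alpha^{-1}(\{s(\alpha)\})\in\dot W$ for all $\alpha<\len(s)$, so (F1) follows from (b). Finally, Claim \ref{claim-diagonal} gives the implication from right to left in (F3) for $\gamma=\delta$. The other implication follows by passing to the complement of $X$.
\end{proof}

\begin{corollary}\label{cor-coherent}
Let $\la U_\alpha\mid\alpha<\kappa^+\ra$ be a sequence in $\Uk$. There are $\kappa$-complete ultrafilters $W_a$ on ${}^a\kappa$, for the nonempty sets $a\subset\kappa^+$ of size less than $\kappa$, such that
\begin{enumerate}
\item $x\mapsto x(\alpha)$ projects $W_a$ to $U_\alpha$ for every $\alpha\in a$, and
\item $x\mapsto x\uhr\gamma$ projects $W_a$ to $W_{a\cap\gamma}$ whenever $a\cap\gamma\neq\emptyset$.
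\end{enumerate}
\end{corollary}

\begin{proof}
Fix a well-ordering of all Fubini systems. By recursion on the length, assign a Fubini system to every nonempty sequence from $\Uk$ of length less than $\kappa$: take the least one that extends the systems assigned to its proper initial segments. It exists by Proposition \ref{prop-extend}. If $a$ has order type $\delta$, take the ultrafilter $W_{\emptyset,\delta}$ of the system assigned to $\la U_\alpha\mid\alpha\in a\ra$, and transfer it to ${}^a\kappa$ along the increasing enumeration of $a$.
\end{proof}

\section{The Main Theorem}\label{sec-main}

The proof of Theorem \ref{thm-main} has four more steps.
\begin{enumerate}
\item In Subsection \ref{sub-system} we combine the ultrafilters $W_a$ into a commutative system of length $\kappa^+$. Its direct limit is an extender with a seed for every $U_\alpha$.
\item In Subsection \ref{sub-absorb} we replace this extender by one ultrafilter on $\kappa$, which proves Theorem \ref{thm-upper}.
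\item In Subsection \ref{sub-index} we attach an index to certain points of an ultrapower. We show that the index is preserved by Rudin-Keisler reductions and increases at limits of countable cofinality.
\item In Subsection \ref{sub-lower} we use the index to prove Theorem \ref{thm-lower}.
\end{enumerate}

\subsection{The Ultrafilters $E_\delta$}\label{sub-system}

We continue to work in $V[G]$. Fix a sequence $\la U_\alpha\mid\alpha<\kappa^+\ra$ in $\Uk$, ultrafilters $W_a$ as in Corollary \ref{cor-coherent}, and a normal measure $D$ on $\kappa$.

\begin{definition}[$O_\delta$, $E_\delta$]
Let $\kappa\leq\delta<\kappa^+$.
\begin{enumerate}
\item Fix a bijection $e_\delta:\kappa\to\delta$, and let $a_\delta(\nu)=e_\delta[\nu]$ for $0<\nu<\kappa$.
\item Let $O_\delta$ be the set of functions into $\kappa$ whose domain is a subset of $\delta$ of size less than $\kappa$. Note that $|O_\delta|=\kappa$.
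\item For $A\subset O_\delta$, put
\[A\in E_\delta\iff\{\nu\mid A\cap{}^{a_\delta(\nu)}\kappa\in W_{a_\delta(\nu)}\}\in D.\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-system}
$E_\delta$ is a $\kappa$-complete ultrafilter on $O_\delta$. Moreover:
\begin{enumerate}
\item If $\kappa\leq\gamma<\delta$, then $x\mapsto x\uhr\gamma$ projects $E_\delta$ to $E_\gamma$.
\item If $\alpha<\delta$, then $\alpha\in\dom(x)$ for $E_\delta$-almost every $x$, and $x\mapsto x(\alpha)$ projects $E_\delta$ to $U_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
$E_\delta$ is a $D$-limit of $\kappa$-complete ultrafilters. For a closed unbounded set of $\nu$ we have $a_\delta(\nu)\cap\gamma=a_\gamma(\nu)$, and $\alpha\in a_\delta(\nu)$ for all large $\nu$. So both statements follow from Corollary \ref{cor-coherent}.
\end{proof}

\subsection{Absorbing the Generators}\label{sub-absorb}

Let $\co$ be the poset of functions $c:\delta\to\kappa$, $\delta<\kappa^+$, ordered by extension, and let $\dot d:\kappa^+\to\kappa$ be its generic function. The poset $\co$ is $\kappa^+$-closed and has size $\kappa^+$. It is of Prikry type if we declare every extension to be direct. Apply Lemma \ref{lem-represent} to $\co$ and the names $\dot x_\alpha=\dot d(\alpha)$, and fix the resulting $\dot W$ and $\la f_\alpha\mid\alpha<\kappa^+\ra$.

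We shall overwrite a sufficiently generic function by an $E_\delta$-random element of $O_\delta$. Modifying Cohen conditions in this way is a device from extender based Prikry forcing; see \cite{Gitik-HB,Merimovich}.

\begin{definition}[{$c[x]$}, settled sets]
For $c\in\co$ with domain $\delta\geq\kappa$ and $x\in O_\delta$, let $c[x]$ be the condition with domain $\delta$ that agrees with $x$ on $\dom(x)$ and with $c$ elsewhere. We say that $c$ \emph{settles} a set $X\subset\kappa$ if $c[x]$ decides the statement $X\in\dot W$ for every $x\in O_\delta$.
\end{definition}

\begin{lemma}\label{lem-settle}
For every $X\subset\kappa$, every $c\in\co$ has an extension that settles $X$.
\end{lemma}

\begin{proof}
We build a continuous increasing sequence $\la c_i\mid i\leq\kappa\ra$ of extensions of $c$, with domains $\delta_i\geq\kappa$, so that $c_{i+1}[x]$ decides $X\in\dot W$ for every $x\in O_{\delta_i}$. To obtain $c_{i+1}$ from $c_i$, go through the $\kappa$ members of $O_{\delta_i}$ one at a time, taking unions at limits. Given the current condition $c'$ and the next $x$, extend $c'[x]$ to a condition deciding the statement, and append to $c'$ the values of this condition outside $\dom(c')$.

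Every $x\in O_{\delta_\kappa}$ belongs to $O_{\delta_i}$ for some $i<\kappa$, and then $c_\kappa[x]$ extends $c_{i+1}[x]$. Hence $c_\kappa$ settles $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
In view of (P1) and Corollary \ref{cor-measurable}, it remains to find an upper bound for $\la U_\alpha\mid\alpha<\kappa^+\ra$. Since $2^\kappa=\kappa^+$, Lemma \ref{lem-settle} allows us to build, in $V[G]$, a function $d^*:\kappa^+\to\kappa$ such that every $X\subset\kappa$ is settled by some initial segment of $d^*$. If $d^*\uhr\delta$ settles $X$, let
\[A_\delta(X)=\{x\in O_\delta\mid (d^*\uhr\delta)[x]\force X\in\dot W\}.\]
Suppose that $d^*\uhr\gamma$ settles $X$ and $\gamma<\delta<\kappa^+$. For $x\in O_\delta$, the condition $(d^*\uhr\delta)[x]$ extends $(d^*\uhr\gamma)[x\uhr\gamma]$. So $d^*\uhr\delta$ also settles $X$, and
\[A_\delta(X)=\{x\in O_\delta\mid x\uhr\gamma\in A_\gamma(X)\}.\]
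By Lemma \ref{lem-system}(1), $A_\delta(X)\in E_\delta$ if and only if $A_\gamma(X)\in E_\gamma$. Define
\[W=\{X\subset\kappa\mid A_\delta(X)\in E_\delta\text{ for all large }\delta<\kappa^+\}.\]
Any $\kappa$ many sets are settled simultaneously at every large $\delta$. By Lemma \ref{lem-represent}(a) and (b), for such $\delta$ the map $X\mapsto A_\delta(X)$ preserves complements and intersections of fewer than $\kappa$ sets, and it sends bounded sets to $\emptyset$. Hence $W\in\Uk$.

Let $\alpha<\kappa^+$, $Y\subset\kappa$ and $X=f_\alpha^{-1}(Y)$. Take $\delta>\alpha$ such that $d^*\uhr\delta$ settles $X$. If $x\in O_\delta$ and $\alpha\in\dom(x)$, then $(d^*\uhr\delta)[x]$ forces $\dot d(\alpha)=x(\alpha)$, so by Lemma \ref{lem-represent}(c) it forces $f_\alpha^{-1}(\{x(\alpha)\})\in\dot W$. Thus $x\in A_\delta(X)$ if and only if $x(\alpha)\in Y$. By Lemma \ref{lem-system}(2), $X\in W$ if and only if $Y\in U_\alpha$. So $f_\alpha$ projects $W$ to $U_\alpha$.
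\end{proof}

\subsection{Principal Points and Their Indices}\label{sub-index}

We turn to the lower bound. From now on $\kappa$ is measurable in $V$, and no inner model has a cardinal $\mu$ with $o(\mu)=\mu^{++}$. We use the following facts about Mitchell's core model $K$ (see \cite{Mitchell-84,Mitchell-HB,Zeman}, and also \cite{Schindler}).
\begin{enumerate}
\item[(K1)] $K$ is a uniformly definable inner model of $\GCH$. Its normal measures are listed without repetition by a coherent sequence $\la U^K(\mu,\gamma)\mid\gamma<o^K(\mu)\ra_\mu$, and $o^K(\mu)<(\mu^{++})^K$ for all $\mu$.
\item[(K2)] Every linear iterate of $K$ by measures on its sequence is well-founded.
\item[(K3)] Every nontrivial definable elementary embedding of $K$ into a transitive class is the embedding of a linear iteration by measures on the sequence, with strictly increasing critical points.
\end{enumerate}

Let $\tau=o^K(\kappa)$. Call $B\subset\tau$ \emph{small} if $B\in K$ and $|B|^K\leq\kappa$. For every small $B$ there is in $K$ a sequence of pairwise disjoint sets $X_\gamma\in U^K(\kappa,\gamma)$, $\gamma\in B$. To see this, enumerate the measures in order type at most $\kappa$, and separate the $i$-th from the $i'$-th by disjoint sets $Y_{i,i'}$ and $Y_{i',i}$. For the $i$-th measure take the set of $\nu>i$ that lie in $Y_{i,i'}$ for all other indices $i'<\nu$.\\

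Fix $W\in\Uk$, and write $j:V\to M$ for $j_W:V\to M_W$. By (K3), $j\uhr K:K\to K^M$ is the embedding $i_{0,\Omega}$ of an iteration $\la K_\alpha,i_{\alpha,\beta}\mid\alpha\leq\beta\leq\Omega\ra$, where $\Omega$ may be the class of ordinals. Let
\[D_\alpha=U^{K_\alpha}(\lambda_\alpha,\gamma_\alpha)\]
be the measure applied at stage $\alpha$. The following are standard properties of such iterations.
\begin{enumerate}
\item[(I1)] Every element of $K_\alpha$ has the form $i_{0,\alpha}(f)(a)$, where $f\in K$ and $a$ is a finite sequence of critical points $\lambda_\beta$, $\beta<\alpha$.
\item[(I2)] $K_\alpha\cap V_{\lambda_\alpha+1}=K^M\cap V_{\lambda_\alpha+1}$, and the normal measures on $\lambda_\alpha$ in $K^M$ are exactly the $U^{K_\alpha}(\lambda_\alpha,\gamma)$ with $\gamma<\gamma_\alpha$.
\item[(I3)] If $\alpha<\beta\leq\Omega$ and $X\in\power(\lambda_\alpha)\cap K_\alpha$, then $X\in D_\alpha$ if and only if $\lambda_\alpha\in i_{\alpha,\beta}(X)$.
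\end{enumerate}

\begin{lemma}\label{lem-missing}
$D_\alpha\notin M$ for every $\alpha<\Omega$. Moreover, $(\kappa^+)^K=\kappa^+$.
\end{lemma}

\begin{proof}
By (I2), $D_\alpha$ is a $K^M$-normal ultrafilter on $\power(\lambda_\alpha)\cap K^M$ which does not belong to $K^M$. Copy the part of the iteration that starts at $K_\alpha$ along $\pi=i_{\alpha,\alpha+1}:K_\alpha\to K_{\alpha+1}$. This gives an iterate $K'$ of $K_{\alpha+1}$, well-founded by (K2), and an elementary embedding $\pi':K^M\to K'$. The copy maps agree with $\pi$ on the subsets of $\lambda_\alpha$, so $D_\alpha$ is the ultrafilter derived from $\pi'$ and $\lambda_\alpha$. Hence $\Ult(K^M,D_\alpha)$ embeds into $K'$ and is well-founded.

If $D_\alpha\in M$, we can apply (K3) in $M$ to this ultrapower. By (I3), the first measure of the resulting iteration of $K^M$ is $D_\alpha$. Then $D_\alpha\in K^M$, a contradiction.

Finally, $\lambda_0=\kappa$. If $(\kappa^+)^K<\kappa^+$, then $|D_0|\leq\kappa$, and so $D_0\in M$.
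\end{proof}

\noindent As $|\tau|^K\leq\kappa^+$, it follows that a countable union of small sets is contained in a small set.

\begin{definition}[$I_W$]
An ordinal $\mu<j(\kappa)$ is a \emph{principal point} of $W$ if $\mu\in j(C)$ for every closed unbounded $C\subset\kappa$ in $K$. Let $I_W$ be the set of principal points. It is closed in $j(\kappa)$ and its minimum is $\kappa$.
\end{definition}

\begin{lemma}\label{lem-principal}
For every $\mu\in I_W$ there is $\alpha<\Omega$ such that $\mu=\lambda_\alpha=i_{0,\alpha}(\kappa)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be least with $\lambda_\alpha\geq\mu$, or $\alpha=\Omega$ if there is none. The map $i_{\alpha,\Omega}$ fixes all ordinals below $\mu$, and $\mu<j(\kappa)$, so $\mu\leq i_{0,\alpha}(\kappa)$. Suppose the inequality is strict. By (I1), $\mu=i_{0,\alpha}(f)(a)$ for some $f:\kappa^n\to\kappa$ in $K$ and $a\in\mu^n$. Then $j(f)(a)=i_{\alpha,\Omega}(\mu)\geq\mu$. So $\mu$ is not in the image of the set of closure points of $f$, contrary to $\mu\in I_W$. Thus $\mu=i_{0,\alpha}(\kappa)$. Since $i_{\alpha,\Omega}(\mu)=j(\kappa)>\mu$, we get $\alpha<\Omega$ and $\lambda_\alpha=\mu$.
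\end{proof}

\begin{definition}[$\ind_W(\mu)$, $r_W(\mu)$]
Let $\mu=\lambda_\alpha\in I_W$.
\begin{enumerate}
\item The \emph{index} of $\mu$ is $\ind_W(\mu)=i_{\alpha,\Omega}(\gamma_\alpha)$. It is less than $j(\tau)$.
\item The \emph{rank} $r_W(\mu)$ is the least $\rho\leq\tau$ such that $\ind_W(\mu)<j(\rho)$.
\end{enumerate}
\end{definition}

By (I1), $\gamma_\alpha=i_{0,\alpha}(f)(a)$ for some $f:\kappa^n\to\tau$ in $K$. So for every $\mu\in I_W$ there is a small set $B$ with $\ind_W(\mu)\in j(B)$.

If $f$ projects $W'$ to $W$, then $[F]_W\mapsto[F\circ f]_{W'}$ is an elementary embedding $k:M_W\to M_{W'}$ with $k\circ j_W=j_{W'}$. We call such embeddings \emph{factor maps}.

\begin{lemma}\label{lem-invariant}
Let $W,W'\in\Uk$, let $k:M_W\to M_{W'}$ be a factor map, and let $\mu\in I_W$. Then $k(\mu)\in I_{W'}$ and $\ind_{W'}(k(\mu))=k(\ind_W(\mu))$. In particular, $r_{W'}(k(\mu))=r_W(\mu)$.
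\end{lemma}

\begin{proof}
That $k(\mu)\in I_{W'}$ is immediate. Take one small set $B$ such that $\ind_W(\mu)\in j_W(B)$ and $\ind_{W'}(k(\mu))\in j_{W'}(B)$. In $K$, choose pairwise disjoint sets $X_\gamma\in U^K(\kappa,\gamma)$, $\gamma\in B$, and a function $\varphi:\kappa\to\tau$ that takes the value $\gamma$ on $X_\gamma$.

Write $\mu=\lambda_\alpha$. Since $\gamma_\alpha\in i_{0,\alpha}(B)$, the function $i_{0,\alpha}(\varphi)$ takes the value $\gamma_\alpha$ on a set in $D_\alpha$. By (I3), $j_W(\varphi)(\mu)=\ind_W(\mu)$. The same computation for $W'$ gives $j_{W'}(\varphi)(k(\mu))=\ind_{W'}(k(\mu))$. Applying $k$ to the first equation finishes the proof.
\end{proof}

The next proposition is in the spirit of Mitchell's covering lemma \cite{Mitchell-HB}, by which a cofinal sequence of indiscernibles requires measures at its limit. We need it for indices that need not be represented by one function for all measures, so we give a direct proof.

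\begin{proposition}\label{prop-increase}
Let $\la\mu_n\mid n<\omega\ra$ be a strictly increasing sequence in $I_W$, with supremum $\theta$. Then $\theta\in I_W$, and $\ind_W(\mu_n)<\ind_W(\theta)$ for all but finitely many $n$.
\end{proposition}

\begin{proof}
The sequence belongs to $M$, where $j(\kappa)$ is regular. So $\theta<j(\kappa)$ and $\theta\in I_W$. Write $\mu_n=\lambda_{\alpha_n}$ and $\theta=\lambda_\alpha$. Since the critical points increase strictly, $\alpha=\sup_n\alpha_n$. Let
\[\delta_n=i_{\alpha_n,\alpha}(\gamma_{\alpha_n}),\qquad D^n=i_{\alpha_n,\alpha}(D_{\alpha_n})=U^{K_\alpha}(\theta,\delta_n).\]
Every $Y\in\power(\theta)\cap K_\alpha$ is in the range of $i_{\alpha_n,\alpha}$ for all large $n$. So by (I3), for every such $Y$,
\begin{equation}\label{eq-tail}
Y\in D^n\iff\mu_n\in Y\qquad\text{for all large }n.
\end{equation}
Suppose that the conclusion fails. Then $\delta_n\geq\gamma_\alpha$ for infinitely many $n$. After passing to a subsequence, which is again in $M$, we are in one of two cases. In each of them we show that $D_\alpha\in M$, contradicting Lemma \ref{lem-missing}.\\

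\textbf{Case 1.} $\delta_n=\gamma_\alpha$ for all $n$. By \eqref{eq-tail} and (I2), $D_\alpha$ is the set of $Y\in\power(\theta)\cap K^M$ that contain all but finitely many $\mu_n$. So $D_\alpha\in M$.\\

\textbf{Case 2.} $\delta_n>\gamma_\alpha$ for all $n$. Each $\delta_n$ belongs to $i_{0,\alpha}(B_n)$ for some small $B_n$. Let $B$ be a small set containing all the $B_n$, and let
\[B^*=\{\delta\in i_{0,\alpha}(B)\mid\delta>\gamma_\alpha\}.\]
Work in $K_\alpha$. There are pairwise disjoint sets $X_\delta\in U^{K_\alpha}(\theta,\delta)$, $\delta\in B^*$. By coherence, for each $\delta\in B^*$ some function $h_\delta:\theta\to V_\theta$ represents $D_\alpha$ in the ultrapower by $U^{K_\alpha}(\theta,\delta)$. Let $h:\theta\to V_\theta$ agree with $h_\delta$ on $X_\delta$ for every $\delta\in B^*$. Then $h\in K^M$ by (I2), and $h$ represents $D_\alpha$ in the ultrapower by every $D^n$.

Hence, for $Y\in\power(\theta)\cap K_\alpha$ and every $n$,
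\[Y\in D_\alpha\iff\{\nu<\theta\mid Y\cap\nu\in h(\nu)\}\in D^n.\]
By \eqref{eq-tail}, $Y\in D_\alpha$ if and only if $Y\cap\mu_n\in h(\mu_n)$ for all large $n$. This defines $D_\alpha$ in $M$.
\end{proof}

\subsection{The Lower Bound}\label{sub-lower}

For $W\in\Uk$ and $0<n<\omega$, let $W^n$ be the usual power. Thus $X\in W^n$ if for $W$-almost every $\nu_0$, for $W$-almost every $\nu_1$, and so on, $(\nu_0,\dots,\nu_{n-1})\in X$. It is isomorphic to a member of $\Uk$.

\begin{lemma}\label{lem-copies}
Suppose that $W,W'\in\Uk$ and $W^n\rk W'$ for all $n$. Then there are factor maps $k_n:M_W\to M_{W'}$, $n<\omega$, such that $k_n(\zeta)<k_{n+1}(\kappa)$ for all $n$ and all $\zeta<j_W(\kappa)$.
\end{lemma}

\begin{proof}
For factor maps $k,k':M_W\to M_{W'}$, let $s(k)=\sup k[j_W(\kappa)]$, and write $k\prec k'$ if $s(k)\leq k'(\kappa)$. We need an infinite $\prec$-increasing sequence.

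Let $\kappa=[\pi]_W$. For every $F:\kappa\to\kappa$ and every $\nu$, the set $\{\nu'\mid F(\nu)<\pi(\nu')\}$ is in $W$. Therefore the $m$ coordinate projections of $W^m$, composed with a projection of $W'$ to $W^m$, induce factor maps $l_0\prec\dots\prec l_{m-1}$.

Choose $k_0$ with $s(k_0)$ least, and choose $k_{n+1}$ with $s(k_{n+1})$ least subject to $k_n\prec k_{n+1}$. Given any chain $l_0\prec\dots\prec l_{m-1}$, induction on $n<m$ shows that $k_n$ exists and $s(k_n)\leq s(l_n)$. Since $m$ is arbitrary, $k_n$ exists for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Suppose that $\Uk$ is $\lambda^+$-directed and $|\tau|\leq\lambda$. Let
\[R=\{r_U(\mu)\mid U\in\Uk,\ \mu\in I_U\}\subset\tau+1.\]
For each $\rho\in R$ choose an ultrafilter with a principal point of rank $\rho$, and let $W$ be an upper bound of these ultrafilters. By Lemma \ref{lem-invariant}, every member of $R$ is the rank of a principal point of $W$.

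Let $W'$ be an upper bound of the powers of $W$, take $\la k_n\mid n<\omega\ra$ as in Lemma \ref{lem-copies}, and let $\theta=\sup_n k_n(\kappa)$. For every $\mu\in I_W$, the ordinals $k_n(\mu)$ form a strictly increasing sequence in $I_{W'}$ with supremum $\theta$. By Proposition \ref{prop-increase} and Lemma \ref{lem-invariant}, $\theta\in I_{W'}$, and for every $\mu\in I_W$,
\begin{equation}\label{eq-above}
k_n(\ind_W(\mu))<\ind_{W'}(\theta)\qquad\text{for all large }n.
\end{equation}
Now $\rho=r_{W'}(\theta)$ belongs to $R$, so there is $\mu\in I_W$ with $r_W(\mu)=\rho$. We derive a contradiction in each of the two possible cases.\\

\textbf{Case 1.} $\rho=\rho'+1$. Then $\ind_W(\mu)=j_W(\rho')$ and $\ind_{W'}(\theta)=j_{W'}(\rho')$. So the two sides of \eqref{eq-above} are equal, which is absurd.\\

\textbf{Case 2.} $\rho$ is a limit ordinal. There is a small set $B\subset\rho$ with $\ind_W(\mu)\in j_W(B)$. By the minimality of $\rho$,
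\[\sup j_W[\rho]\leq\ind_W(\mu)<j_W(\rho).\]
So $B$ is cofinal in $\rho$ and $j_W$ is discontinuous at $\rho$. Hence $\cf^K(\rho)=\kappa$. Let $g:\kappa\to\rho$ be a continuous, increasing and cofinal function in $K$. Then
\[j_W(g)(\kappa)=\sup j_W[\rho]\leq\ind_W(\mu).\]
Consider now the iteration of $K$ given by $W'$, and let $\theta=\lambda_\alpha=i_{0,\alpha}(\kappa)$ in this iteration. We have $\gamma_\alpha<i_{0,\alpha}(\rho)$, and $i_{0,\alpha}(g)$ maps $\theta$ cofinally into $i_{0,\alpha}(\rho)$. So there is $\xi<\theta$ with $\gamma_\alpha<i_{0,\alpha}(g)(\xi)$. As $i_{\alpha,\Omega}$ fixes $\xi$, we get $\ind_{W'}(\theta)<j_{W'}(g)(\xi)$. For all large $n$ we have $\xi<k_n(\kappa)$, and therefore
\[\ind_{W'}(\theta)<j_{W'}(g)(k_n(\kappa))=k_n\big(j_W(g)(\kappa)\big)\leq k_n(\ind_W(\mu)).\]
This contradicts \eqref{eq-above}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
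By Lemma \ref{lem-ground} and Theorem \ref{thm-upper}, the consistency of (1) gives that of (2), and (2) implies (3). Assume (3). If no inner model satisfied (1), then Theorem \ref{thm-lower} with $\lambda=\kappa^+$ would give $o^K(\kappa)\geq\kappa^{++}$, contradicting (K1).
\end{proof}

\begin{remark}\label{rem-kappa}
By Theorem \ref{thm-lower}, if $\Uk$ is $\kappa^+$-directed, then some inner model has a cardinal $\mu$ with $o(\mu)\geq\mu^+$. In that model $V_\mu$ satisfies ZFC and has cardinals $\nu$ with $o(\nu)=\nu$. So $\kappa^+$-directedness is strictly stronger in consistency than $o(\kappa)=\kappa$, contrary to the corresponding clause in the January 2026 version of \cite{HP2}.

The obstruction is easy to describe when $o^K(\kappa)=\kappa$. In this case the index of a principal point $\mu$ is its Mitchell order in $K^M$, and it is less than $\mu$. Bounding $\kappa$ many ultrafilters, and then the powers of the bound, produces a principal point $\mu$ of order at least $\kappa$. Bounding powers once more produces copies $k_n(\mu)$ of order at least $k_n(\kappa)$. These orders are cofinal in $\theta=\sup_n k_n(\kappa)$. By Proposition \ref{prop-increase} the principal point $\theta$ has order at least $\theta$, which is impossible.
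\end{remark}

\section{Open Questions}\label{sec-open}

Our results leave the following cases of the directedness problem unsettled.\\

\noindent{\bf Question 1}. Is the $\kappa^+$-directedness of $\Uk$ equiconsistent with $o(\kappa)=\kappa^+$?\\

\noindent Theorem \ref{thm-lower} gives this lower bound, but the upper bound proved here is only $o(\kappa)=\kappa^{++}$. To lower it by our method, one would need an extension in which every member of $\Uk$ has a name in one of $\kappa^+$ many normal ultrapowers of the ground model.\\

\noindent{\bf Question 2}. What is the consistency strength of the $\lambda$-directedness of $\Uk$ for regular $\lambda>\kappa^{++}$? This requires $2^\kappa>\kappa^+$, while Subsections \ref{sub-system} and \ref{sub-absorb} apply only to families of size at most $\kappa^+$.\\

\noindent{\bf Question 3}. Assuming $2^\kappa=\kappa^+$, can $\Uk$ be $\kappa^{++}$-directed while $\kappa$ carries exactly one normal measure, starting from $o(\kappa)=\kappa^{++}$?

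\end{document}
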